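\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{setup}[equation]{Setup}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\A}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\AI}{\ol{\Lambda}}
\newcommand{\RI}{\ol{R}}
\newcommand{\ida}{\mathfrak a}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\II}{\mathbf I}
\newcommand{\NN}{\mathbf N}
\newcommand{\MM}{\mathbf M}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Lt}{\otimes^{\mathbb L}}
\newcommand{\Ho}{\mathrm H}
\newcommand{\RHom}{\mathbb R\mathrm{Hom}}
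\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\silt}{\mathsf{silt}}
\DeclareMathOperator{\tilt}{\mathsf{tilt}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\rad}{\mathsf{rad}}

\title{Silting theory modulo arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a ring which is complete with respect to a two-sided ideal $I$. We construct an isomorphism between explicit subposets of the silting posets of $\Lambda$ and $\Lambda/I$, with no assumption of centrality, finiteness or Tor-independence.

For Noetherian algebras we deduce necessary and sufficient conditions for reduction modulo $I$ to preserve all silting complexes, and for all silting complexes to lift. Neither property implies the other. We also determine the quotients of the base ring for which the tilting bijection holds for all free algebras.
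\end{abstract}

\maketitle

A common way to study the derived category of a ring is to divide out an ideal in its radical and to work over the quotient. This paper examines what survives this reduction.
\begin{quote}
\emph{Which silting complexes of a ring $\A$ correspond to silting complexes of a quotient $\AI=\A/I$, and when do all of them?}
\end{quote}

The known answers mostly concern a Noetherian algebra $\A$ over a complete local ring $R$ and an ideal $I=\ida\A$ extended from $R$. Rickard \cite{Ri1,Ri2} lifted tilting complexes when $\A$ is $R$-free and $\ida$ is maximal, and Eisele \cite{Ei} treated silting complexes of orders over discrete valuation rings. Gnedin \cite[Theorems~A and~6.5]{Gn} proved that the functor
\[
\FF\colon \D(\A)\longrightarrow \D(\AI),\qquad X\longmapsto \ol X=X\Lt_\A\AI
\]
induces an isomorphism of posets $\silt\A\to\silt\AI$ if $\A$ is Tor-independent of every quotient $R/\ida^n$. He also obtained a tilting bijection if, in addition, $R/\ida$ is Tor-rigid. Recently, Fushimi \cite{Fu} established the invariance of silting posets under derived base change of complete local Noetherian commutative dg rings with the same residue field. By his result, the single condition
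\begin{equation}\label{star}\tag{$\star$}
\Tor^R_i(\A,R/\ida)=0\quad\text{for all } i>0
\end{equation}
suffices for the silting bijection.

We work without a base ring. Its role is taken over by the \emph{derived conormal bimodule} $N$, which is defined by the triangle
\[
N[1]\longrightarrow \AI\Lt_\A\AI\longrightarrow\AI\longrightarrow N[2]
\]
and has top cohomology $\Ho^0(N)=I/I^2$. Write $X\geq Y$ if $\Hom(X,Y[i])=0$ for all $i>0$, and set
\[
\silt^I\A=\{T\in\silt\A\mid T\geq T\Lt_\A I\},\qquad
\silt^N\AI=\{U\in\silt\AI\mid U\geq U\Lt_{\AI}N\}.
\]
The first set consists of exactly those $T$ for which $\ol T$ is silting and the map $\End(T)\to\End(\ol T)$ is surjective.

\begin{introthm}[Theorems~\ref{thm:main} and~\ref{thm:full}]\label{A}
Let $\A$ be any ring which is complete with respect to a two-sided ideal $I$. Then $\FF$ induces an isomorphism of posets
\[
f_s\colon \silt^I\A\overset{\sim}{\longrightarrow}\silt^N\AI .
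\]
These posets are all of $\silt\A$ and $\silt\AI$ in each of the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\A$ is an algebra over a commutative ring $R$, $I=\ida\A$, and \eqref{star} holds.
\item Each bimodule $\Tor_i^\A(\AI,\AI)$ has a resolution by direct sums of copies of the bimodule $\AI$.
\end{enumerate}
\end{introthm}

Case (a) contains the silting bijections for quotient rings quoted above. For Noetherian algebras, the two subposets decide in all cases whether there is a bijection on all silting complexes. Consider the following properties.
\begin{enumerate}
\item[(P)] The functor $\FF$ preserves silting complexes.
\item[(L)] Up to equivalence, every silting complex of $\AI$ lifts to a silting complex of $\A$.
\end{enumerate}

\begin{introthm}[Theorems~\ref{thm:criterion} and~\ref{thm:examples}, Corollary~\ref{cor:discrete}]\label{B}
Let $\A$ be a Noetherian algebra over a complete local ring and $I\subseteq\rad\A$ any ideal.
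\begin{enumerate}
\item {\rm(P)} holds if and only if $\silt^I\A=\silt\A$. So whenever $\FF$ defines a map $\silt\A\to\silt\AI$ at all, it is an embedding of posets with image $\silt^N\AI$.
\item {\rm(L)} holds if and only if $\silt^N\AI=\silt\AI$.
\item {\rm(P)} and {\rm(L)} are equivalent if $\A$ or $\AI$ is silting-discrete. In general neither implies the other, even for finite-dimensional algebras.
\end{enumerate}
\end{introthm}

The third result tests the hypotheses of Gnedin's theorem in its own setting. Let $\tilt^{R/\ida}\A$ be the set of tilting complexes whose endomorphism ring is Tor-independent of $R/\ida$.

\begin{introthm}[Theorems~\ref{thm:converse} and~\ref{thm:tilting}]\label{C}
Let $\ida$ be a proper ideal of a complete local Noetherian ring $(R,\mathfrak m)$.
\begin{enumerate}
\item Let $\A$ be a connected Noetherian $R$-algebra such that $e\A e$ is $R$-free for some idempotent $e\neq0$. Then $\FF$ induces an isomorphism $\silt\A\to\silt\A/\ida\A$ if and only if \eqref{star} holds.
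\item The map $f_t\colon\tilt^{R/\ida}\A\to\tilt\A/\ida\A$ is bijective for every $R$-free Noetherian algebra $\A$ if and only if every $R/\ida$-regular sequence in $\mathfrak m$ is $R$-regular.
\end{enumerate}
\end{introthm}

We mention three further outcomes.
\begin{enumerate}
\item A perfect complex $U$ of $\AI$ lifts to $\A$ if it has no second extensions with its twists by the tensor powers of $N$ (Proposition~\ref{prp:lift}).
\item The silting poset of a finite-dimensional algebra does not change under tensor products with complete augmented algebras, commutative or not (Corollary~\ref{cor:tensor}).
\item For a normal $p$-subgroup $K$ of a finite group $G$, the map $kG\to k[G/K]$ in characteristic $p$ induces a silting bijection if and only if $G/C_G(K)$ is a $p$-group (Corollary~\ref{cor:groups}).
\end{enumerate}

The successive correction of differentials in Section~\ref{sec:lift} goes back to Eisenbud and Rickard, see \cite[Section~4]{Gn}. The new ingredient is an auxiliary tower which forces the obstructions to vanish even when the obstruction groups do not. The formal criterion for ascent of a single silting object along an adjunction can be found in work of Breaz, M\u arcu\c s and Modoi \cite{BMM}. For two-term complexes and central ideals, the bijection needs no Tor-independence by results of Eisele, Janssens and Raedschelders \cite{EJR} and Kimura \cite{Ki}. Bijections between `stable' silting complexes also occur for skew group algebras \cite{KKKMM}. Results on quotients by a normal regular element were announced in the introduction of \cite{Gn} and may overlap with Corollary~\ref{cor:normal}.

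Section~\ref{sec:setup} fixes the setup. Theorem~\ref{A} is proved in Sections~\ref{sec:descent}--\ref{sec:bij}, and Theorems~\ref{B} and~\ref{C} in Sections~\ref{sec:necessary}--\ref{sec:tilting}.

\setcounter{tocdepth}{1}
\tableofcontents

\subsubsection*{Conventions}
Modules are right modules and complexes are cochain complexes. An unadorned $\Hom$ is taken in the derived category. The cocone of a morphism is its cone shifted by $[-1]$. We write $\Tor_+=0$ if $\Tor_i=0$ for all $i>0$. A Noetherian algebra is a module-finite algebra over a commutative Noetherian ring. For an automorphism $\sigma$ of $\A$, let $\A_\sigma$ be the bimodule $\A$ with right action twisted by $\sigma$, and set $X^\sigma=X\otimes_\A\A_\sigma$.

\section{Setup and background on silting complexes}\label{sec:setup}

\subsection{Main setup}

\begin{setup}\label{setup}
Let $\A$ be a ring and $I$ a two-sided ideal such that $\A\to\varprojlim\A/I^n$ is bijective. Set $\AI=\A/I$. We regard $\A$ as an algebra over a commutative ring $R$, which may be $\mathbb Z$.
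\end{setup}

Then $I\subseteq\rad\A$, and idempotent matrices lift from $\AI$ to $\A$. So finitely generated projective modules lift as well. Let $\GG\colon\D(\AI)\to\D(\A)$ be restriction of scalars, the right adjoint of $\FF$. Denote the unit by $\eta$ and the counit by $\varepsilon$.

To define $N$ without flatness assumptions, choose a semi-free dg $R$-algebra resolution $A\to\A$. Factor $A\to\AI$ into a semi-free extension $A\to B$ and a quasi-isomorphism $B\to\AI$, with $A$ and $B$ concentrated in non-positive degrees. Set $N=\ker(B\otimes_AB\to B)[-1]$. Then $\Ho^i(N)=0$ for $i>0$, and
\[
\Ho^{-i}(N)\cong\Tor^\A_{i+1}(\AI,\AI)\quad\text{for } i\geq0 .
\]
Put $\II=-\Lt_\A I$ on $\D(\A)$ and $\NN=-\Lt_BN$ on $\D(B)\simeq\D(\AI)$. Both are $R$-linear triangle functors which commute with coproducts and preserve $\D^{\leq0}$. There are natural triangles
\begin{gather}
\II X\xrightarrow{\ \iota_X\ }X\xrightarrow{\ \eta_X\ }\GG\FF X\longrightarrow\II X[1],\label{tri:I}\\
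\NN Y[1]\longrightarrow\FF\GG Y\xrightarrow{\ \varepsilon_Y\ }Y\longrightarrow\NN Y[2].\label{tri:N}
\end{gather}

\begin{lem}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item $\NN^n\FF X\cong\FF\II^nX$ for any $X\in\D(\A)$ and $n\geq0$.
\item The restriction of $\FF$ to $\per\A$ reflects isomorphisms.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The map $\varepsilon_{\FF X}$ is a retraction of $\FF\eta_X$. So its cocone $\NN\FF X[1]$ is isomorphic to the cone $\FF\II X[1]$ of $\FF\eta_X$. Now iterate.

(2) The top cohomology $M$ of a non-zero perfect complex $X$ is finitely generated. By Nakayama's Lemma, $M/MI$ is a non-zero cohomology of $\ol X$. Apply this to cones.
\end{proof}

\subsection{Recall of silting complexes}
A perfect complex $T$ is \emph{silting} if $T\geq T$ and the thick subcategory $\langle T\rangle$ generated by $T$ is $\per\A$. It is \emph{tilting} if, moreover, $\Hom(T,T[i])=0$ for $i<0$. Silting complexes $T$ and $T'$ are \emph{equivalent} if $\add T=\add T'$, and $\silt\A$ is the set of equivalence classes. Put $\U_T=\{X\in\D(\A)\mid T\geq X\}$.

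\begin{thm}\label{thm:recall}
Let $T$ be a silting complex of a ring $\A$.
\begin{enumerate}
\item The relation $\geq$ is a partial order on $\silt\A$ \cite[Theorem~2.11]{AI}.
\item Any perfect complex in $\U_T$ lies in $\add T*\add T[1]*\dots*\add T[m]$ for some $m\geq0$, where $*$ denotes the class of extensions \cite[Proposition~2.8]{IY}.
\item $\U_T$ is the smallest subcategory which contains $T$ and is closed under coproducts, extensions, summands and $[1]$. It is the aisle of a t-structure. The heart consists of the $L$ with $\Hom(T,L[i])=0$ for $i\neq0$, and $\Hom(T,-)$ identifies it with $\Mod\End(T)$, see \cite{HKM} and \cite[Section~4]{AI}.
\item If $T=P\oplus Q$ and $Q\to P'$ is a left $\add P$-approximation with cone $Q'$, then the \emph{left mutation} $P\oplus Q'$ is silting \cite[Theorem~2.31]{AI}.
\end{enumerate}
\end{thm}

By (3), any triangle endofunctor $\Phi$ of $\D(\A)$ which commutes with coproducts satisfies
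\begin{equation}\label{eq:aisle}
T\geq\Phi T\quad\Longrightarrow\quad\Phi(\U_T)\subseteq\U_T .
\end{equation}

\subsection{Twists by bimodules}
The next lemma abstracts a truncation argument from \cite[Section~4]{Gn}.

\begin{lem}\label{lem:twist}
Let $P$ be a perfect and $Y$ a right-bounded complex over a ring $\Gamma$.
\begin{enumerate}
\item If $\dots\to M_1\to M_0\to M\to0$ is an exact sequence of bimodules with $P\geq Y\Lt_\Gamma M_i$ for all $i$, then $P\geq Y\Lt_\Gamma M$.
\item If $\Gamma=\AI$ and $P\geq Y\Lt_{\AI}\Tor_i^\A(\AI,\AI)$ for all $i>0$, then $P\geq\NN Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The class of complexes $Z$ with $P\geq Z$ is closed under extensions and $[1]$, and it contains $\D^{\leq-m}$ for large $m$. Brutal truncation of the resolution exhibits $Y\Lt_\Gamma M$ as an iterated extension of finitely many complexes $Y\Lt_\Gamma M_i[i]$ and one object of $\D^{\leq-m}$. This gives (1). For (2), use the canonical truncations of $N$ in the same way.
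\end{proof}

\section{Ascent and descent of silting complexes}\label{sec:descent}

In this section we show that $f_s$ is a well-defined embedding of posets, and that any perfect lift of a complex from $\silt^N\AI$ is silting. As in \cite{Gn}, we call $\FF$ \emph{full at} $(P,X)$ if $\Hom(P,X)\to\Hom(\ol P,\ol X)$ is surjective.

\subsection{Vanishing of morphisms via derived powers of the ideal}

\begin{prp}\label{prp:key}
Let $P,X\in\per\A$ such that $\ol P\geq\NN^n\ol X$ for all $n\geq0$. Then $P\geq\II X$ and $P\geq X$, and $\FF$ is full at $(P,X)$.
\end{prp}
\begin{proof}
Let $P$ and $X$ be bounded complexes of finitely generated projectives, and fix $i>0$. By adjunction and Lemma~\ref{lem:basic},
\begin{equation}\label{eq:vanish}
\Hom(P,\GG\FF\II^nX[i])\cong\Hom(\ol P,\NN^n\ol X[i])=0\quad\text{for all } n\geq0 .
\end{equation}
By \eqref{tri:I}, any $\alpha_1\in\Hom(P,\II X[i])$ therefore extends to a sequence of morphisms $\alpha_n\colon P\to\II^nX[i]$ with $\alpha_n=\iota_{\II^nX}[i]\,\alpha_{n+1}$.

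We compare $\II^nX$ with the subcomplex $XI^n$ of $X$. Let $\mu_1\colon\II X\to XI$ be the canonical isomorphism, and let $\mu_{n+1}$ be $\II\mu_n$ followed by the multiplication $\II(XI^n)\to XI^{n+1}$. Since $\iota$ is natural, $\mu_{n+1}$ followed by the inclusion $XI^{n+1}\subseteq XI^n$ equals $\mu_n\,\iota_{\II^nX}$.

Represent $\mu_n[i]\,\alpha_n$ by a cocycle $b_n$ of $K_n=\Hom^\bullet_\A(P,XI^n)$. Then $b_n-b_{n+1}=d(h_n)$ for some $h_n\in K_n$. As $\A$ is complete, the series $\sum_n h_n$ converges in $K_1$, and its differential is $b_1$. Hence $\alpha_1=0$, and $P\geq\II X$. The other two claims follow from \eqref{tri:I} and the case $n=0$ of \eqref{eq:vanish}.
\end{proof}

\subsection{Transfer of the silting property}

\begin{prp}\label{prp:descent}
For $T\in\per\A$ the following conditions are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item $T$ is silting and $T\geq\II T$.
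\item $T$ and $\ol T$ are silting, and $\FF$ is full at $(T,T)$.
\item $\ol T$ is silting and $\ol T\geq\NN\ol T$.
\end{enumerate}
If they hold, then $T\geq X$ is equivalent to $\ol T\geq\ol X$ for any $X\in\per\A$.
\end{prp}
\begin{proof}
Since $\FF\A=\AI$, the functor $\FF$ sends generators of $\per\A$ to generators of $\per\AI$. Applying $\Hom(T,-)$ to \eqref{tri:I} with $X=T$ now shows that (a) and (b) are equivalent.

Assume (a). By \eqref{eq:aisle} and \eqref{tri:I}, the functors $\II$ and $\GG\FF$ preserve $\U_T$. So $T\geq X$ implies $\ol T\geq\ol X$ for any $X\in\D(\A)$. The choice $X=\II T$ gives (c) by Lemma~\ref{lem:basic}.

Assume (c), and let $X\in\per\A$ satisfy $\ol T\geq\ol X$. By \eqref{eq:aisle} we have $\ol T\geq\NN^n\ol X$ for all $n\geq0$. Proposition~\ref{prp:key} shows that $T\geq X$ and $T\geq\II X$, and that $\FF$ is full at $(T,X)$. This applies to $X=T$.

Every perfect complex has a shift $X$ with $\ol T\geq\ol X$, so it remains to prove $X\in\langle T\rangle$ for such $X$. We use induction on an integer $m$ with $\ol X\in\add\ol T*\dots*\add\ol T[m]$.
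\begin{itemize}
\item Let $m=0$. The identity of $\ol X$ factors through some $\ol T{}^r$. Proposition~\ref{prp:key} applies to both pairs $(X,T^r)$ and $(T^r,X)$, so both factors lift. The composite $X\to T^r\to X$ of the lifts is invertible by Lemma~\ref{lem:basic}. Thus $X\in\add T$.
\item Let $m>0$. There is a morphism $U_0\to\ol X$ with $U_0\in\add\ol T$ and cocone in $\add\ol T*\dots*\add\ol T[m-1]$. After adding a summand to $U_0$ and to the cocone, we may assume that $U_0=\ol T{}^r$. The morphism lifts to $T^r\to X$. The cocone of the lift lies in $\langle T\rangle$ by induction, hence so does $X$.\qedhere
\end{itemize}
\end{proof}

\section{Lifting via the derived conormal bimodule}\label{sec:lift}

The classical obstructions to lifting a complex $U$ lie in the groups $\Hom(U,U\Lt_{\AI}I^n/I^{n+1}[2])$. The condition $U\geq\NN U$ gives no direct control of these groups. The next result replaces them.

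\begin{prp}\label{prp:lift}
Let $U\in\per\AI$ such that $\Hom(U,\NN^nU[2])=0$ for all $n>0$. Then $U\cong\ol T$ for some $T\in\per\A$.
\end{prp}

\subsection{A tower of approximate lifts}

\begin{lem}\label{lem:tower}
For $U$ as above and $n\geq1$, there are right-bounded complexes $X_n$ of $\A$ and morphisms
\[
t_n\colon X_{n+1}\to X_n,\qquad p_n\colon\ol X_n\to U,\qquad s_n\colon U\to\ol X_n
\]
in the derived categories such that $p_ns_n=\mathrm{id}_U$ and $\ol t_n=s_np_{n+1}$.
\end{lem}
\begin{proof}
We construct $X_n$ and $p_n$ inductively such that the cocone $W$ of $p_n$ is isomorphic to $\NN^nU[1]$. Start with $X_1=\GG U$ and $p_1=\varepsilon_U$.

Since $\Hom(U,W[1])=0$, there is a morphism $q$ such that $(p_n,q)\colon\ol X_n\to U\oplus W$ is invertible. Let $s_n$ be the resulting inclusion of $U$. Write $q=\varepsilon_W\circ\FF q'$ with $q'\colon X_n\to\GG W$, and choose a triangle
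\[
X_{n+1}\xrightarrow{\ t_n\ }X_n\xrightarrow{\ q'\ }\GG W\longrightarrow X_{n+1}[1].
\]
The octahedral axiom for $q=\varepsilon_W\circ\FF q'$ yields a triangle of cocones
\[
\ol X_{n+1}\xrightarrow{\ p_{n+1}\ }U\longrightarrow\NN W[1]\longrightarrow\ol X_{n+1}[1]
\]
with $s_np_{n+1}=\ol t_n$. The cocone of $p_{n+1}$ is $\NN W\cong\NN^{n+1}U[1]$.
\end{proof}

\subsection{Construction of the lift}

\begin{proof}[Proof of Proposition~\ref{prp:lift}]
Represent $U$ by a bounded complex of finitely generated projectives, each $X_n$ by a right-bounded complex of projectives, and $t_n,p_n,s_n$ by chain maps. The identities of Lemma~\ref{lem:tower} hold up to homotopy, denoted by $\simeq$. Choose a finitely generated graded projective $\A$-module $L$ with $L/LI=U$.

We construct $\A$-linear maps $\delta_n\colon L\to L$ of degree one and $\phi_n\colon X_n\to L$ of degree zero such that $\ol\delta_n=d_U$, $\ol\phi_n\simeq p_n$ and
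\[
\delta_n^2\equiv0,\qquad\delta_n\phi_n\equiv\phi_nd,\qquad\delta_{n+1}\equiv\delta_n\pmod{LI^n}.
\]
Then $\delta_\infty=\lim\delta_n$ exists, and $T=(L,\delta_\infty)$ is the required lift.

For $n=1$, take any lifts of $d_U$ and $p_1$. Suppose that $\delta=\delta_n$ and $\phi=\phi_n$ are given. The map $\delta$ induces a differential on $J=LI^n/LI^{n+1}$ which depends only on $d_U$. If $Z$ is a graded projective $\A$-module, any map $a\colon Z\to LI^n$ induces a map $[a]\colon\ol Z\to J$, and any map $h\colon\ol Z\to J$ has the form $[\tilde h]$. A composite of two maps with values in $LI^n$ vanishes modulo $LI^{n+1}$.

\begin{enumerate}
\item \emph{The obstruction vanishes.} Set $o=[\delta^2]$ and $e=[\delta\phi-\phi d]$. Then $o$ is a $2$-cocycle of $\Hom^\bullet_{\AI}(U,J)$. The identity
\[
\delta(\delta\phi-\phi d)+(\delta\phi-\phi d)d=\delta^2\phi
\]
gives $de+ed=o\ol\phi$. Since $\ol\phi s_n\simeq\mathrm{id}_U$, it follows that $o=dh+hd$ for some $h$. After replacing $\delta$ by $\delta-\tilde h$ we have $o=0$. The new map $e$ is then a $1$-cocycle of $\Hom^\bullet_{\AI}(\ol X_n,J)$.

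\item \emph{The comparison map extends.} Set $\psi=\phi t_n$. Then $\ol\psi\simeq p_ns_np_{n+1}\simeq p_{n+1}$, and therefore $\ol t_n\simeq s_n\ol\psi$. Consider the $1$-cocycle $c=es_n$ of $\Hom^\bullet_{\AI}(U,J)$. There is a map $b\colon\ol X_{n+1}\to J$ of degree zero with
\[
[\delta\psi-\psi d]=e\,\ol t_n=c\,\ol\psi+db-bd .
\]
Define $\delta_{n+1}=\delta-\tilde c$ and $\phi_{n+1}=\psi-\tilde b$. Then $[\delta_{n+1}^2]=-(dc+cd)=0$ and
\[
[\delta_{n+1}\phi_{n+1}-\phi_{n+1}d]=e\,\ol t_n-c\,\ol\psi-db+bd=0 .
\]
\end{enumerate}
Since $\ol\phi_{n+1}=\ol\psi\simeq p_{n+1}$, this completes the induction.
\end{proof}

\section{Silting bijections}\label{sec:bij}

\subsection{The bijection for an arbitrary ideal}

\begin{thm}\label{thm:main}
In Setup~\ref{setup}, the functor $\FF$ induces an isomorphism of posets $f_s\colon\silt^I\A\to\silt^N\AI$.
\end{thm}
\begin{proof}
By Proposition~\ref{prp:descent}, the map $f_s$ is well-defined, and it preserves and reflects $\geq$. It is injective because $\geq$ is antisymmetric. Any $U\in\silt^N\AI$ satisfies $U\geq\NN^nU$ for all $n$ by \eqref{eq:aisle}. So it has a perfect lift by Proposition~\ref{prp:lift}, which lies in $\silt^I\A$ by Proposition~\ref{prp:descent}.
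\end{proof}

\begin{rmk}\label{rmk:basic}
For $T\in\silt^I\A$, the surjection $\End(T)\to\End(\ol T)$ reflects units, so its kernel lies in the radical. If $\End(T)$ is semiperfect, $\FF$ therefore induces a bijection between the isomorphism classes of indecomposable summands of $T$ and of $\ol T$. In this case $f_s$ may be read as a bijection of basic complexes.
\end{rmk}

\subsection{Bijections on all silting complexes}

\begin{thm}\label{thm:full}
In Setup~\ref{setup}, assume one of the following conditions.
\begin{enumerate}[label={\rm(\alph*)}]
\item $I=\ida\A$ for an ideal $\ida$ of $R$ with $\Tor_+^R(\A,R/\ida)=0$.
\item Each bimodule $\Tor_i^\A(\AI,\AI)$ has a resolution by direct sums of copies of $\AI$.
\end{enumerate}
Then $\silt^I\A=\silt\A$ and $\silt^N\AI=\silt\AI$.
\end{thm}
\begin{proof}
We claim that any $P\in\per\AI$ and any right-bounded complex $Y$ of $\AI$ satisfy
\begin{equation}\label{eq:uniform}
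P\geq Y\quad\Longrightarrow\quad P\geq\NN Y .
\end{equation}
In case (b), this follows from Lemma~\ref{lem:twist}.

In case (a), we filter the cocone of the counit; a different filtration of it is used in \cite[Section~4]{Fu}. Choose a quasi-isomorphism $Q\to R/\ida$ of dg $R$-algebras such that $Q$ is free strictly graded-commutative on variables $v$ of negative degrees. By Tor-independence, $B'=\A\otimes_RQ\to\AI$ is a quasi-isomorphism. Represent $Y$ by a right-bounded semi-free dg $B'$-module. Then
\[
\FF\GG Y\cong Y\otimes_\A B'\cong Y\otimes_Q(Q\otimes_RQ),\qquad\NN Y[1]\cong Y\otimes_QJ,
\]
where $J$ is the kernel of the multiplication $Q\otimes_RQ\to Q$. Here $\A$ acts on $Y$, and $Q$ acts on the last factor.

The $Q$-algebra $Q\otimes_RQ$ is free strictly graded-commutative on the elements $1\otimes v-v\otimes1$, which generate $J$. So the dg submodules $Y\otimes_QJ^n$ filter $Y\otimes_QJ$, and they lie in arbitrarily negative degrees as $n$ grows. The two actions of $Q$ on $J^n/J^{n+1}$ agree, and this dg module is graded free on generators of degrees at most $-n$. Filter it by the degree of the generators. We find that, for any $m$, the complex $Y\otimes_QJ$ is a finite iterated extension of objects of $\D^{\leq-m}$ and of coproducts of shifts $Y[j]$ with $j\geq1$. As $P$ is perfect, \eqref{eq:uniform} follows.

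By \eqref{eq:uniform} we have $\silt^N\AI=\silt\AI$. Let $T\in\silt\A$, and let $m\geq0$ be minimal with $\ol T\geq\ol T[m]$. By \eqref{eq:uniform} and Proposition~\ref{prp:key}, the map $\Hom(T,T[m])\to\Hom(\ol T,\ol T[m])$ is surjective. If $m>0$, its source is zero and its target is not. Hence $m=0$, the complex $\ol T$ is silting, and $T\in\silt^I\A$ by Proposition~\ref{prp:descent}.
\end{proof}

\subsection{Applications to non-central ideals}

\begin{cor}\label{cor:tensor}
Let $A$ be a finite-dimensional algebra over a field $k$. Let $\Gamma$ be a $k$-algebra which is complete with respect to an ideal $\mathfrak n$ with $\Gamma/\mathfrak n=k$. Then $\silt(A\otimes_k\Gamma)\cong\silt A$ as posets.
\end{cor}
\begin{proof}
For $I=A\otimes_k\mathfrak n$, the bimodules in Theorem~\ref{thm:full}\,(b) are $A\otimes_k\Tor_i^\Gamma(k,k)$.
\end{proof}

For example, $\Gamma$ may be an algebra of power series in non-commuting variables. For silting-discrete $A$ compare \cite{AH}, and for commutative Noetherian $\Gamma$ see \cite{Gn}.

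\begin{cor}\label{cor:normal}
In Setup~\ref{setup}, let $I=x\A$ for a non-zero-divisor $x$ such that $xa=\sigma(a)x$ for an automorphism $\sigma$ and all $a\in\A$. Then $\FF$ induces an isomorphism
\[
\{T\in\silt\A\mid T\geq T^\sigma\}\overset{\sim}{\longrightarrow}\{U\in\silt\AI\mid U\geq U^\sigma\}.
\]
\end{cor}
\begin{proof}
The bimodule $I\cong\A_\sigma$ is projective on either side, so $N\cong I/I^2\cong\AI_\sigma$.
\end{proof}

\section{Necessary conditions for silting bijections}\label{sec:necessary}

\begin{setup}\label{setup:noeth}
From now on, $(R,\mathfrak m)$ is a complete local Noetherian ring, $\A$ a Noetherian $R$-algebra and $I\subseteq\rad\A$ an ideal.
\end{setup}

The ring $\A$ is complete with respect to its radical and all its ideals are closed, so Setup~\ref{setup} applies. The category $\per\A$ is Krull--Schmidt and its morphism spaces are finitely generated over $R$. In particular, all mutations exist.

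\subsection{Functors which preserve all silting aisles}
For a single complex $T$, the silting property of $\ol T$ only gives $T\geq\II T[1]$. The missing degree is gained by using the mutations of $T$ as well.

\begin{lem}\label{lem:shift}
Let $\MM$ be the functor $\II$ on $\D(\A)$ or the functor $\NN$ on $\D(\AI)$. If $T\geq\MM T[1]$ for all silting complexes $T$, then $T\geq\MM T$ for all silting complexes $T$.
\end{lem}
\begin{proof}
By \eqref{eq:aisle}, the functor $\Phi=\MM[1]$ preserves the aisle of every silting complex. Fix a basic silting complex $T$, and set $E=\End(T)$, $H=\Hom(T,-)$ and $M=H\Phi T$. We have to show that $M=0$. Note that $R$ acts centrally on the $E$-bimodule $M$, and that $M$ is finitely generated over $R$.

On the heart $\Mod E$, the functor $H\Phi$ is right exact and commutes with coproducts, so it is $-\otimes_EM$. The truncation map from an object $X\in\U_T$ to the heart has its cocone in $\U_T[1]$. Therefore
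\[
H\Phi X\cong HX\otimes_EM\quad\text{for all }X\in\U_T .
\]
Since $\Phi$ maps $\D^{\leq0}$ to $\D^{\leq-1}$, it follows that $M^{\otimes n}\cong H\Phi^nT=0$ for large $n$.

Assume that $M\neq0$. By Nakayama's Lemma, there are simple $E$-modules $S,S'$ and a surjection $S\otimes_EM\to S'$. If $S\cong S'$, then $S\otimes_EM^{\otimes n}$ maps onto $S$ for every $n$, which is impossible. So $S\not\cong S'$.

Write $T=P\oplus Q$ such that $HQ$ is the projective cover of $S'$. Let $Q\to P'\to Q'\to Q[1]$ be the triangle defining the left mutation. Let $L$ be the object of the heart with $HL=S$. Then $\Hom(Q,L[i])=0$ for all $i$, and thus $P\oplus Q'\geq L$. Since $P\oplus Q'$ is silting, we obtain $\Hom(Q',\Phi L[1])=0$. So every morphism $Q\to\Phi L$ factors through $P'$. Equivalently, every map $HQ\to S\otimes_EM$ factors through $HP'$. This fails for a lift of the projective cover $HQ\to S'$, because $\Hom_E(HP',S')=0$.
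\end{proof}

\begin{lem}\label{lem:counit}
If $U$ is a silting complex of $\AI$ with $U\geq\FF\GG U$, then $U\geq\NN U[1]$.
\end{lem}
\begin{proof}
Set $H=\Hom(U,-)$. By \eqref{tri:N}, it suffices to show that $H\varepsilon_U$ is surjective. Choose a morphism $u\colon U\to L$ to an object of the heart such that $Hu$ is the cokernel of $H\varepsilon_U$. The cocone of $u$ lies in $\U_U$, and $\FF\GG$ preserves $\U_U$ by \eqref{eq:aisle}. So $H\FF\GG u$ is surjective. From
\[
H\varepsilon_L\circ H\FF\GG u=Hu\circ H\varepsilon_U=0
\]
we get $H\varepsilon_L=0$. As $\FF\GG L$ lies in the aisle and $L$ in the heart, this means that $\varepsilon_L=0$. But $\varepsilon_L$ is adjoint to the identity of $\GG L$. Hence $L=0$.
\end{proof}

\subsection{Preservation and lifting of all silting complexes}
Recall the properties (P) and (L) from the introduction.

\begin{thm}\label{thm:criterion}
In Setup~\ref{setup:noeth} the following statements hold.
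\begin{enumerate}
\item {\rm(P)} holds if and only if $\silt^I\A=\silt\A$.
\item {\rm(L)} holds if and only if $U\geq U\Lt_\A\AI$ for all $U\in\silt\AI$, if and only if $\silt^N\AI=\silt\AI$.
\item $\FF$ induces an isomorphism of posets $\silt\A\to\silt\AI$ if and only if both equalities of sets hold.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Under (P), each silting complex $T$ satisfies $T\geq\GG\FF T$, and thus $T\geq\II T[1]$ by \eqref{tri:I}. Lemma~\ref{lem:shift} gives the equality. The converse is part of Theorem~\ref{thm:main}.

(2) Let $T$ and $U=\ol T$ be silting. Then $T\geq\GG\FF T$, so $T\geq\GG\FF\GG\FF T$ by \eqref{eq:aisle}. This says that $U\geq\FF\GG U$. So the first condition implies the second. The second implies the third by Lemmas~\ref{lem:counit} and~\ref{lem:shift}, and the third implies the first by Theorem~\ref{thm:main}.

(3) This follows from (1), (2) and Theorem~\ref{thm:main}.
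\end{proof}

An algebra is \emph{silting-discrete} if all intervals of its silting poset are finite.

\begin{cor}\label{cor:discrete}
If $\A$ or $\AI$ is silting-discrete, then {\rm(P)} and {\rm(L)} are equivalent.
\end{cor}
\begin{proof}
Assume (P) or (L), and let $T\in\silt^I\A$. Since $\FF$ is full on $\add T$, it preserves approximations in this category. By Remark~\ref{rmk:basic}, the left mutations of $\ol T$ are therefore the images of the left mutations of $T$. By Theorem~\ref{thm:criterion}, the latter satisfy condition (a) or (c) of Proposition~\ref{prp:descent}. So $\silt^I\A$ and $\silt^N\AI$ are closed under left mutation. These isomorphic posets have finite intervals.

Let $V\in\silt\A$. After a shift, $\A\geq V\geq\A[n]$ for some $n$. By \cite[Proposition~2.36]{AI}, any silting complex $T>V$ has a left mutation $T'$ with $T>T'\geq V$. Starting at $\A$, this gives a descending chain in a finite interval of $\silt^I\A$, which has to end at $V$. So $\silt^I\A=\silt\A$. The same argument applies to $\AI$.
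\end{proof}

\subsection{Necessity of Tor-independence}

\begin{prp}\label{prp:corner}
Assume {\rm(P)}, and let $e\in\A$ be an idempotent. Then the minimal projective resolution of $eI$ has its terms in $\add e\A$. Moreover,
\[
\Tor_+^{e\A e}(e\AI e,\,e\A)=0=\Tor_+^{e\A e}(\A e,\,e\AI e).
\]
\end{prp}
\begin{proof}
Set $P=e\A$ and $Q_0=\A$, and let $Q_{m+1}$ be the cone of a left $\add P$-approximation of $Q_m$. Each $T_m=P\oplus Q_m$ is silting. Let $S$ be a simple module with $Se=0$. Then $\RHom(T_m,S[m])\cong\RHom(\A,S)$, so $S[m]$ lies in the heart of $T_m$. On the other hand, $eI\cong\II P$ lies in $\U_{T_m}$ by Theorem~\ref{thm:criterion}. Hence $\Ext^i_\A(eI,S)=0$ for $i<m$. As $m$ is arbitrary, the first claim follows.

Consequently, $e\AI$ has a resolution $Z$ with terms in $\add e\A$. Then $Ze$ is a projective resolution of $e\AI e$ over $e\A e$, and $Ze\otimes_{e\A e}e\A\cong Z$. This gives the first vanishing. The duality $\RHom(-,\A)$ commutes with reduction, so (P) passes to the opposite rings. This gives the second.
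\end{proof}

\begin{thm}\label{thm:converse}
Let $\A$ be connected, that is, indecomposable as a ring. Let $I=\ida\A$ for a proper ideal $\ida$ of $R$, and set $\RI=R/\ida$. Assume that there are idempotents $e,e'$ with $e\A e'\neq0$ and $\Tor^R_+(e\A e',\RI)=0$. Then the following conditions are equivalent.
\begin{enumerate}
\item $\FF$ induces an isomorphism of posets $\silt\A\to\silt\AI$.
\item $\FF$ preserves silting complexes.
\item $\Tor^R_+(\A,\RI)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:full}, it suffices to deduce (3) from (2). Call an $R$-module $W$ \emph{good} if $\Tor_+^R(W,\RI)=0$. Decompose $1$ into primitive orthogonal idempotents $e_i$, and consider the local rings $\Gamma_i=e_i\A e_i$. Let $C_i\in\D^{\leq-1}(\md\Gamma_i)$ be the cocone of $\RI\Lt_R\Gamma_i\to e_i\AI e_i$. For $W=e_i\A e_j\neq0$ there is a triangle
\[
C_i\Lt_{\Gamma_i}W\longrightarrow\RI\Lt_RW\longrightarrow e_i\AI e_i\Lt_{\Gamma_i}W\longrightarrow C_i\Lt_{\Gamma_i}W[1].
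\]
The first term lives in negative degrees, and the third in degree zero by Proposition~\ref{prp:corner}. So $W$ is good if and only if the first term vanishes. Over a local ring, a tensor product of two non-zero finitely generated modules is non-zero. Applied to the top cohomology of $C_i$, this shows that $W$ is good if and only if $C_i=0$, that is, if and only if $\Gamma_i$ is good. By symmetry, the same holds with $\Gamma_j$.

By assumption, one non-zero module $e_i\A e_j$ is good. Since $\A$ is connected, all of them are.
\end{proof}

The assumption on idempotents cannot simply be dropped: for a local algebra $\A$, all silting complexes are shifts of $\A$ up to equivalence, and (1) always holds.

\begin{cor}\label{cor:groups}
Let $k$ be a field of characteristic $p$ and $K$ a normal $p$-subgroup of a finite group $G$. For the quotient map $kG\to k[G/K]$ the following conditions are equivalent.
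\begin{enumerate}
\item $\FF$ induces an isomorphism of silting posets.
\item $\FF$ preserves silting complexes.
\item $G/C_G(K)$ is a $p$-group.
\end{enumerate}
\end{cor}
\begin{proof}
Assume (3) and $K\neq1$. Then $Z=K\cap Z(G)$ is non-trivial, and $kG$ is free over the central local subalgebra $kZ$. So Theorem~\ref{thm:full}\,(a), or already \cite[Theorem~A]{Gn}, applies to $kG\to k[G/Z]$. Condition (1) follows by induction on $|K|$.

Assume (2). Let $P$ be the projective cover of the trivial module. Let $V$ be the Frattini quotient of $K$, with scalars extended to $k$ and with $G/K$ acting by conjugation. As $P$ is free over $kK$, we have $PI/PI^2\cong\ol P\otimes_kV$. This projective $k[G/K]$-module is the direct sum of the modules $\ol P\otimes_kW$ over the composition factors $W$ of $V$, so it maps onto each $W$. By Proposition~\ref{prp:corner}, each $W$ is trivial. Thus every $p'$-element of $G$ acts trivially on $V$, and hence on $K$ by Burnside's theorem on coprime automorphisms. This gives (3).
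\end{proof}

\section{Independence of preservation and lifting}\label{sec:examples}

In view of the last three results, one might hope that the map $\silt\A\to\silt\AI$ is bijective whenever it is defined. This is false, and neither condition in Theorem~\ref{thm:criterion}\,(3) can be omitted.

\begin{thm}\label{thm:examples}
There are surjections $\A_2\to\A_1\to\A_0$ of finite-dimensional $\C$-algebras with four simple modules, both with kernel of square zero, such that
\begin{enumerate}
\item $\A_2\to\A_1$ satisfies {\rm(P)}, but not {\rm(L)};
\item $\A_1\to\A_0$ satisfies {\rm(L)}, but not {\rm(P)}.
\end{enumerate}
\end{thm}

The three algebras will carry an involution $\sigma$ which fixes all silting complexes of $\A_2$ and $\A_0$, but not all of $\A_1$. The idea of breaking such a symmetry by a spherical twist is due to Dugas \cite{Du}.

\subsection{The algebras}
Consider the commutative algebra
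\[
\Theta_2=\C[s,t,x,z,w]/(s^2,\ st,\ t^2,\ z^2,\ w^2,\ x^2-szw).
\]
It has an automorphism $\theta$ which fixes $x$, multiplies $s$ and $t$ by $-1$, and multiplies $z$ and $w$ by $\sqrt{-1}$. Let $\cA_2$ be obtained from $\Theta_2$ by adjoining an element $y$ subject to
\[
\gamma y=y\,\theta(\gamma)\quad\text{for }\gamma\in\Theta_2,\qquad y^2=tzw .
\]
The element $tzw$ is fixed by $\theta$ and annihilates the image of $\theta-\mathrm{id}$. So $y^2-tzw$ is a monic normal element of the skew polynomial ring, and $\cA_2$ is free over $\Theta_2$ on either side with basis $1,y$. Set
\[
\cA_1=\cA_2/(s-t),\qquad\cA_0=\cA_2/(s,t).
\]
Place $x,y,z,w$ in degree one and $s,t$ in degree zero. Let $\A_r$ be the algebra of upper triangular matrices $(a_{ij})_{0\leq i\leq j\leq3}$ with $a_{ij}\in(\cA_r)_{j-i}$. It has dimension $32(r+1)$.

The assignment $y\mapsto\lambda y$, $t\mapsto\lambda^2t$, with the other generators fixed, defines an action $\tau$ of $\C^\times$ on $\A_2$ and on $\A_0$. The involution $\sigma=\tau_{-1}$ also acts on $\A_1$. We have $sa=\sigma(a)s$ and $ta=\sigma(a)t$ for all $a\in\A_2$. Hence the kernel of $\A_2\to\A_1$ is the bimodule $(\A_0)_\sigma$, and the kernel of $\A_r\to\A_0$ is $(\A_0)_\sigma^{\oplus r}$. Splicing yields bimodule resolutions
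\begin{equation}\label{eq:res}
\dots\longrightarrow\A_r^{\oplus r^2}\longrightarrow(\A_r)_\sigma^{\oplus r}\longrightarrow\A_r\longrightarrow\A_0\longrightarrow0 .
\end{equation}

The next lemma is a standard rigidity argument, compare \cite{HS}.

\begin{lem}\label{lem:torus}
Any silting complex $T$ of $\A_2$ or $\A_0$ is equivalent to $T^\sigma$.
\end{lem}
\begin{proof}
The twists $T^{\tau_\lambda}$ are the fibres of a perfect complex over $\A_r[\lambda^{\pm1}]$. By semicontinuity, the set of $\lambda$ with $T\geq T^{\tau_\lambda}\geq T$ is Zariski open. This set is the stabilizer of $T$ in $\silt\A_r$, hence an open subgroup of the connected group $\C^\times$.
\end{proof}

\subsection{A spherical module}

\begin{prp}\label{prp:exotic}
The algebra $\A_1$ has a tilting complex $T$ which is not equivalent to $T^\sigma$.
\end{prp}
\begin{proof}
Write $\cA=\cA_1$, $\Theta=\Theta_2/(s-t)$ and $c=szw$. In this proof, subscripts on $\cA$ and $\Theta$ denote degrees. The algebra $\Theta$ is a complete intersection with socle $\C xc$ and the following basis.
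\[
\begin{array}{c|c|c|c}
\Theta_0&\Theta_1&\Theta_2&\Theta_3\\\hline
1,\ s&x,\ sx,\ z,\ w,\ sz,\ sw&xz,\ xw,\ sxz,\ sxw,\ zw,\ c&xzw,\ xc
\end{array}
\]
In $\cA$ we have $xy=yx$ and $x^2=y^2=c$. So $f=x+y$ and $g=x-y$ satisfy $fg=gf=0$. From $\cA=\Theta\oplus f\Theta=\Theta\oplus g\Theta$ we see that left multiplication by $f$ has kernel $g\cA=g\Theta$, and left multiplication by $g$ has kernel $f\cA=f\Theta$. The analogous statements hold for right multiplication. With $P_j=e_j\A_1$, we obtain a projective resolution
\[
0\longrightarrow P_3\xrightarrow{\ f\ }P_2\xrightarrow{\ g\ }P_1\xrightarrow{\ f\ }P_0\longrightarrow M\longrightarrow0
\]
of a $16$-dimensional module $M$ with $Me_j=(\cA/f\cA)_j\cong\Theta_j$. If $\gamma$ is a basis element and $\theta(\gamma)=\chi\gamma$, the action on $M$ is given by
\[
\gamma\cdot f=(1-\chi)\,x\gamma,\qquad\gamma\cdot g=(1+\chi)\,x\gamma .
\]

\begin{enumerate}
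\item The groups $\Ext^*(M,M)$ are computed by the complex
\[
\Theta_0\xrightarrow{\ \cdot f\ }\Theta_1\xrightarrow{\ \cdot g\ }\Theta_2\xrightarrow{\ \cdot f\ }\Theta_3 .
\]
The non-zero values of the differential on the basis are $s\mapsto2sx$, $x\mapsto2c$, $zw\mapsto2xzw$, and $\gamma\mapsto(1\pm\sqrt{-1})\,x\gamma$ for $\gamma\in\{z,w,sz,sw\}$. So the cohomology has a basis given by $1$ in degree zero and $xc$ in degree three.

\item By the statements on right multiplication, $\Ext^i(M,P_j)=0$ for $i\neq3$, and $\Ext^3(M,P_j)=(\cA/\cA f)_{3-j}\cong\Theta_{3-j}$. The composition pairing
\[
\Hom(P_j,M)\times\Ext^3(M,P_j)\longrightarrow\Ext^3(M,M)
\]
is the multiplication $\Theta_j\times\Theta_{3-j}\to\Theta_3/\C xzw$. It is non-degenerate, because $xc$ spans the socle of $\Theta$. By d\'evissage, $\Hom(X,M)$ is naturally dual to $\Hom(M,X[3])$ for all $X\in\per\A_1$.

\item The module $M$ is generated by an element of $Me_0$ which is annihilated by $f$. Any generator in $Me_0$ has the form $a+bs$ with $a\neq0$, and $(a+bs)\cdot g=2ax\neq0$. Since $\sigma(f)=g$, it follows that $M\not\cong M^\sigma$.
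\end{enumerate}

By (1) and (2), the object $M$ is $3$-spherical. The twist along a spherical object is an autoequivalence of $\per\A_1$ by \cite[Proposition~2.10]{ST}; see \cite{HKP} for the setting of Hom-finite algebraic triangulated categories. So the cone $T$ of the evaluation map
\[
M^{\oplus16}[-3]\cong\RHom(M,\A_1)\otimes_\C M\longrightarrow\A_1
\]
is a tilting complex. Since $\Ho^2(T)\cong M^{\oplus16}$ and $M$ is indecomposable, (3) implies that $\add T\neq\add T^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $T$ be as in Proposition~\ref{prp:exotic}. Both reduction functors commute with the twist by $\sigma$.

(1) By \eqref{eq:res}, the kernel $I$ of $\A_2\to\A_1$ has a resolution by sums of copies of $\A_2$ and $(\A_2)_\sigma$. Lemmas~\ref{lem:torus} and~\ref{lem:twist}\,(1) give $\silt^I\A_2=\silt\A_2$, so (P) holds. The reduction of any silting complex of $\A_2$ is equivalent to its twist by $\sigma$. Hence it is not equivalent to $T$, and (L) fails.

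(2) By \eqref{eq:res}, we have $\Tor_i^{\A_1}(\A_0,\A_0)\cong(\A_0)_{\sigma^i}$ as bimodules. Lemmas~\ref{lem:torus} and~\ref{lem:twist}\,(2) give $\silt^N\A_0=\silt\A_0$, so (L) holds. If (P) were true, the map $\silt\A_1\to\silt\A_0$ would be injective by Theorem~\ref{thm:criterion}. But $T$ and $T^\sigma$ would have the same image by Lemma~\ref{lem:torus}.
\end{proof}

\begin{rmk}
The ideals in these examples are not generated by central elements. Whether {\rm(P)} implies {\rm(L)} for all ideals of the form $\ida\A$ is not decided here beyond Corollary~\ref{cor:discrete} and Theorem~\ref{thm:converse}.
\end{rmk}

\section{Tilting bijections without Tor-rigidity}\label{sec:tilting}

In Setup~\ref{setup:noeth}, let $I=\ida\A$ for a proper ideal $\ida$ satisfying \eqref{star}, and set $\RI=R/\ida$. For any perfect complex $T$ we have
\begin{equation}\label{eq:basechange}
\RHom(\ol T,\ol T)\cong\RHom(T,T)\Lt_R\RI .
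\end{equation}
So $T\in\tilt^{\RI}\A$ if and only if both $T$ and $\ol T$ are tilting. The bijection $f_s$ of Theorem~\ref{thm:full} thus restricts to an injection $f_t\colon\tilt^{\RI}\A\to\tilt\AI$. It is bijective if and only if every silting complex with tilting reduction is itself tilting. The further restriction to complexes with free endomorphism rings is always bijective by \cite[Proposition~6.4]{Gn}, so only $f_t$ is in question.

\subsection{Realization of complexes over the base ring}

\begin{lem}\label{lem:realize}
Let $K=(F_n\to\dots\to F_0)$ be a complex of free $R$-modules of finite rank with $F_i$ in degree $-i$. Then there is an $R$-free Noetherian algebra with a silting complex $T$ such that $\RHom(T,T)\cong K\oplus R^m$ in $\D(R)$ for some $m$.
\end{lem}
\begin{proof}
We may assume that $n\geq1$. Define an algebra by its indecomposable projectives $P_0,\dots,P_n,Q$ as follows. Each has endomorphism ring $R$. The only other non-zero morphism spaces are $\Hom(P_i,P_{i+1})=Ra_i$ and $\Hom(P_i,Q)=F_i$. Precomposition with $a_i$ is the differential $F_{i+1}\to F_i$.

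Let $X=(P_0\xrightarrow{a_0}P_1\to\dots\to P_n)$ with $P_i$ in degree $i$. Then $T=X\oplus P_0\oplus\dots\oplus P_{n-1}\oplus Q$ generates the perfect derived category. By construction,
\begin{gather*}
\RHom(X,Q)\cong K,\qquad\RHom(Q,X)=0,\qquad\RHom(X,P_0)\cong R,\\
\RHom(X,P_j)=0\ \text{ for }j>0,\qquad\RHom(P_j,X)=0\ \text{ for }j<n .
\end{gather*}
The last equality implies that $\RHom(X,X)\cong\RHom(P_n[-n],X)\cong R$. The remaining summands of $\RHom(T,T)$ are free modules in degree zero. In particular, $T\geq T$.
\end{proof}

\subsection{The range of the tilting bijection}

\begin{thm}\label{thm:tilting}
Let $\ida$ be a proper ideal of the complete local ring $R$.
\begin{enumerate}
\item The map $f_t$ is bijective for every $R$-free Noetherian algebra if and only if every $\RI$-regular sequence in $\mathfrak m$ is $R$-regular.
\item The equality $\tilt^{\RI}\A=\{T\in\tilt\A\mid\Hom(\ol T,\ol T[-1])=0\}$ holds for every $R$-free Noetherian algebra $\A$ if and only if $\Tor_1^R(M,\RI)=0$ implies $\Tor_+^R(M,\RI)=0$ for every $M\in\md R$ of finite projective dimension.
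\item If $\RI$ has finite projective dimension over $R$, then $f_t$ is bijective for every Noetherian $R$-algebra satisfying \eqref{star}.
\end{enumerate}
\end{thm}
\begin{proof}
If $T$ is a silting complex of an $R$-free algebra, then $K=\RHom(T,T)$ is perfect over $R$ and has no positive cohomology. So it is represented by a complex $F_n\xrightarrow{\varphi_n}\dots\xrightarrow{\varphi_1}F_0$ as in Lemma~\ref{lem:realize}.

(1) We use the Buchsbaum--Eisenbud criterion in the form of \cite[Theorem~9.1.6]{BH}. Let $J_i$ be the ideal of minors of $\varphi_i$ of size $\sum_{j\geq i}(-1)^{j-i}\operatorname{rank}F_j$. For a module $W\neq0$, the complex $K\otimes_RW$ has no negative cohomology if and only if $\grade(J_i,W)\geq i$ for all $i$.

The condition on regular sequences gives $\grade(J,R)\geq\grade(J,\RI)$ for every ideal $J$. By the criterion and \eqref{eq:basechange}, the complex $T$ is tilting whenever $\ol T$ is. Conversely, apply Lemma~\ref{lem:realize} to the Koszul complex of an $\RI$-regular sequence in $\mathfrak m$. Then $\ol T$ is tilting. If $f_t$ is bijective, $T$ is tilting as well. So the higher Koszul homology vanishes and the sequence is $R$-regular.

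(2) If $T$ is tilting, then $M=\End(T)$ has finite projective dimension, and $\Hom(\ol T,\ol T[-1])\cong\Tor_1^R(M,\RI)$. By Lemma~\ref{lem:realize}, every finitely generated module of finite projective dimension occurs in this way up to a free summand.

(3) For a silting complex $T$, the complex $K=\RHom(T,T)$ lies in $\D^{\mathrm b}(\md R)$. By Iversen's amplitude inequality \cite{Iv,FI}, the derived tensor product with a non-zero perfect complex over a local ring does not decrease the cohomological amplitude of such a complex. So if $K\Lt_R\RI$ has amplitude zero, so does $K$, and $T$ is tilting.
\end{proof}

The condition in (1) is empty if $\RI$ has depth zero, so it holds for all $\mathfrak m$-primary ideals. It fails for $R=k[[a,b]]/(ab)$ and $\ida=(b)$, because $a$ is regular on $\RI$ but not on $R$. Over this ring there is a free algebra whose quotient has a tilting complex with no tilting lift.

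\end{document}
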